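# Equicritical polynomials in every degree, and the classification of Morse quintic pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naccarato classified the pairs of inequivalent quartics over a number field that have the same critical values, and asked in which degrees there are infinitely many such pairs. We show that this happens over $\mathbb Q$ in every degree $d\ge4$, even if the critical values are required to be distinct. We also classify all quintic pairs with distinct critical values over any field of characteristic zero. They form one-parameter families indexed by points of the elliptic curve $Y^2=X(X^2-95X+2560)$. Over $\mathbb Q$ there are exactly nine families.

## 1. Introduction

Let $K$ be a field of characteristic $0$. For $f\in K[x]$ of degree $d$, let $V(f)$ be the multiset of its $d-1$ finite critical values. Call $f$ *Morse* if these are distinct.

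An *equicritical pair* is an ordered pair $(f,g)$ of polynomials of degree $d$ such that $V(f)=V(g)$ and $f\ne g\circ\ell$ for all $\ell\in\mathrm{Aff}(\bar K)$. As in [N1], $EC_d(K)$ is the set of such pairs over $K$ modulo
$$(f,g)\sim(\ell\circ f\circ\ell_1,\ \ell\circ g\circ\ell_2),\qquad \ell\in\mathrm{Aff}(K),\quad \ell_1,\ell_2\in\mathrm{Aff}(\bar K).\tag{1}$$
Let $EC_d^M(K)$ be the subset of classes of Morse pairs.

### Previous results

Over $\bar K$ there are $d^{d-3}$ Morse polynomials with given critical values, up to affine change of variable. This count is classical; see [N1, Proposition 2.1] and the references there to Arnold, Davis, Thom and Zdravkovska. Roberts [R] studied the number fields of degree 25 that arise for $d=5$.

Kowalski and Soundararajan observed that equicritical pairs exist modulo primes in each degree $d\ge4$ (see [N1, §1]). Naccarato [N1, Question 1] asked when $EC_d(K)$ is empty and when it is infinite. It is empty for $d\le3$. His main theorem parametrizes $EC_4(K)$ for number fields $K$ and shows that it is infinite. The sequel [N2] also treats only quartics.

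Taking powers of a quartic pair gives polynomials of higher degree with equal critical values, but these are never Morse. To my knowledge, no infinite family of Morse pairs over $\mathbb Q$ was known in any degree $d\ge5$.

### A family in every degree

Fix $d\ge4$. Put $b_j=j$ for even $j$ and $b_j=j-2d$ for odd $j$. Define $c_j\in\mathbb Q[s,t]$ by $c_{-1}=0$, $c_0=1$ and
$$b_jc_j=(d-j+1)\,t\,c_{j-2}-(2d-2j+1)\,s\,c_{j-1}\qquad(1\le j\le d-1).\tag{2}$$
Set $P=\sum_{j=0}^{d-1}c_jx^{d-1-j}$ and $\lambda=2(sc_{d-1}-tc_{d-2})$, and define
$$f_{s,t}(x)=\lambda\int_0^xP,\qquad g_{s,t}(x^2)=f_{s,t}(x)+(x^2-2sx+t)P(x)^2.\tag{3}$$
We show in §3 that the last expression is even in $x$.

**Theorem 1.** *Let $d\ge4$. For all $t\in K$, with at most $d(d-1)(d-2)/2$ exceptions, $(f_{1,t},g_{1,t})$ is a Morse equicritical pair of degree $d$. Distinct such $t$ give distinct classes. Hence $EC_d^M(K)$, and so $EC_d(K)$, is infinite for every $d\ge4$ and every $K$.*

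*For $d=4$ these classes exhaust $EC_4^M(K)$.*

This settles the question of emptiness and infinitude in characteristic zero.

### Quintics

Let $E$ be the elliptic curve with point at infinity $O$ and affine equation
$$E:\quad(1-A)(3A+5C)=(1-C)(1+15C^2).$$
The substitution $X=180C-20$, $Y=180(6A+5C-3)$ turns it into
$$Y^2=X(X^2-95X+2560).$$
In the coordinates $(A,C)$, put $e_0=(\frac{11}{27},\frac19)$ and $e_1=(\frac15,\frac15)$. To each $e\in E(K)$, other than points with $C=0$, we attach a family $\mathcal F_e$ of pairs with parameters in $K$.

* $\mathcal F_{e_1}$ consists of the pairs (3) with $d=5$.

* $\mathcal F_O$ has parameters $s$ and $k\neq0$, and consists of
$$f=x^5-5sx^4+5(8s^2-k)x^3-10skx^2+5k^2x,\qquad g=-f-1728s^5+720s^3k-65sk^2.$$

* For any other $e=(A,C)$ with $C\ne0$, the matrix below is nonzero and singular. Fix a factorization over $K$:
$$\begin{pmatrix}1-A&1+15C^2\\1-C&3A+5C\end{pmatrix}=\begin{pmatrix}u\\v\end{pmatrix}\begin{pmatrix}m&n\end{pmatrix}.\tag{4}$$
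The parameters of $\mathcal F_e$ are the triples $(s,k,p)$ with
$$k\ne0,\qquad mp=nk+8(u-3Cv)s^2.\tag{5}$$
With $P=5Cx^4+4usx^3+px^2+4vskx+k^2$, the pair is defined by
$$f=(1-25AC)\int_0^xP,\qquad g\Big(x+\frac kx\Big)=f(x)+\frac{Ax^2+(u-3Cv)sx+Ck}{x^5}\,P(x)^2.\tag{6}$$
A different factorization in (4) only rescales $s$.

Each parameter space is a nonempty open subset of an affine plane. An element $\rho\in K^*$ acts on it by multiplying $s$ by $\rho$ and $t,k,p$ by $\rho^2$. Call a member of a family *Morse* if its $f$ is a Morse quintic.

**Theorem 2.**

1. *Every Morse member of a family $\mathcal F_e$ is an equicritical pair.*
2. *Every class in $EC_5^M(K)$ is represented in exactly one family $\mathcal F_e$, by parameters that are unique up to the action of $K^*$.*
3. *The family $\mathcal F_{e_0}$ has no Morse member. In every other family, the Morse members form a nonempty Zariski open set and give infinitely many classes.*

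**Corollary 3.** *The set $EC_5^M(\mathbb Q)$ is the disjoint union of exactly nine infinite families. They are the Morse members of $\mathcal F_O$, of $\mathcal F_{e_1}$, and of the seven families (6) in the following table.*

| $(A,C)$ | $(u,v)$ | relation (5) |
|---|---|---|
| $(7/15,\ 1/5)$ | $(2,3)$ | $p=3k+6s^2$ |
| $(1/3,\ 1/3)$ | $(1,1)$ | $p=4k$ |
| $(1/9,\ 1/3)$ | $(4,3)$ | $p=3k+36s^2$ |
| $(13/45,\ 7/15)$ | $(4,3)$ | $p=6k-9s^2$ |
| $(-1/15,\ 7/15)$ | $(2,1)$ | $p=4k+9s^2$ |
| $(1,\ 1)$ | $(2,1)$ | $k=s^2$ |
| $(-5/3,\ 1)$ | $(1,0)$ | $p=6k+3s^2$ |

For example, $e=(1,1)$ with $s=k=1$ and $p=\tau+6$ gives
$$f=-24x(x+1)^2(x^2+1)-8\tau x^3,$$
$$g=x^5+7x^4+(2\tau+16)x^3+(6\tau+16)x^2+(\tau^2+16)x+16-\tau^2 .$$

**Corollary 4.** *The Morse quintics that belong to an equicritical pair over $K$ are Zariski dense among all quintics if and only if $E(K)$ is infinite.*

The application to Weyl sums in [N1, §5.3] also extends to all degrees.

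**Corollary 5.** *For each $d\ge4$, infinitely many classes in $EC_d^M(\mathbb Q)$ contain a pair $f,g\in\mathbb Z[x]$ such that, for all sufficiently large primes $q$ and all $a$ prime to $q$,*
$$\sum_{x\bmod q^2}e^{2\pi i af(x)/q^2}=\sum_{x\bmod q^2}e^{2\pi i ag(x)/q^2}.$$

We do not classify non-Morse quintic pairs, and we claim no classification for $d\ge6$.

The method is to match the critical points of $f$ and $g$ by their values. When the matched points lie on a suitable conic, equicriticality becomes a differential equation with a reflection term, and this equation is linear in $f'$.

## 2. Matching critical points

Let $f,g\in K[x]$ be Morse of degree $d\ge4$ with $V(f)=V(g)$. Label their critical points $x_i$ and $y_i$ so that $f(x_i)=g(y_i)$, and put $N=\{(x_i,y_i)\}$. This set is Galois stable. The $x_i$ are distinct, and so are the $y_i$.

**Lemma 6.**

(a) *If $f=g\circ\ell$ with $\ell$ affine, then $N$ lies on a line. Conversely, if $d\le5$ and three points of $N$ are collinear, then $f=g\circ \ell$ for some affine $\ell$.*

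(b) *If two Morse pairs over $K$ are related by (1), then $\ell_1,\ell_2$ are defined over $K$, and $\ell_1\times\ell_2$ identifies the two sets $N$.*

*Proof.* (a) If $f=g\circ\ell$, then $y_i=\ell(x_i)$. Conversely, a line through three points of $N$ is the graph of an invertible affine map $\ell$. The polynomial $g\circ\ell-f$ has three double roots and degree at most 5, so it vanishes.

(b) An affine map $\gamma$ with $f\circ\gamma=f$ fixes every $x_i$, so it is the identity. Thus, for given $\ell$, the maps $\ell_1,\ell_2$ are unique and hence Galois invariant. The last assertion follows from the definition of $N$. ∎

Now let $\varphi$ be one of
$$x^2,\qquad k/x,\qquad x+k/x\qquad(k\ne0).\tag{7}$$
Let $f,g$ have degree $d\ge4$, with $f$ Morse. We say that $\varphi$ *matches* $f$ with $g$ if, at each critical point $x_i$ of $f$, the value $\varphi(x_i)$ is finite and
$$g'(\varphi(x_i))=0,\qquad g(\varphi(x_i))=f(x_i).$$
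Then the $d-1$ distinct numbers $f(x_i)$ are critical values of $g$. So $V(g)=V(f)$, and $N$ lies on the graph of $\varphi$. A line meets this graph in at most two points. By Lemma 6(a), **a matched pair is a Morse equicritical pair**. Also, $g\circ\varphi-f$ vanishes to order at least two at each $x_i$.

## 3. Pairs matched by $x^2$

Put $R=x^2-2sx+t$. For a Laurent series $S$ in $1/x$, define
$$S^*(x)=(-1)^{d-1}S(-x),\qquad \mathcal LS=2d\,xS^*-2RS'-R'S.$$
Let $P=\sum_{j=0}^{d-1} c_jx^{d-1-j}$ be any monic polynomial, and put $c_j=0$ outside this range. The coefficient of $x^{d-j}$ in $\frac12\mathcal LP$ is
$$b_jc_j+(2d-2j+1)sc_{j-1}-(d-j+1)tc_{j-2}.$$
We have $b_0=0$ and $b_j\neq0$ for $1\le j\le d-1$. Hence (2) defines the unique monic $P$ of degree $d-1$ for which $\mathcal LP$ is constant, and the constant is $\lambda$.

For this $P$,
$$(f_{s,t}+RP^2)'=P\,(\lambda+2RP'+R'P)=2d\,xPP^*.$$
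The right side is odd. So (3) defines a monic polynomial $g_{s,t}$ of degree $d$, and
$$g_{s,t}'(x^2)=d\,P(x)P^*(x).\tag{8}$$

**Proposition 7.**

(a) *If $\int_0^xP$ is Morse, then $\lambda\ne0$ and $x^2$ matches $f_{s,t}$ with $g_{s,t}$.*

(b) *Every pair over $K$ matched by $x^2$ is $(\ell\circ f_{s,t},\ell\circ g_{s,t})$ for some $s,t\in K$ and $\ell\in\mathrm{Aff}(K)$.*

(c) *Two Morse pairs (3), with parameters $(s,t)$ and $(s',t')$, have the same class if and only if $(s',t')=(\rho s,\rho^2t)$ for some $\rho\in K^*$.*

*Proof.* (a) Let $x_i$ be the roots of $P$. By (8), the critical points of $g_{s,t}$ are the $x_i^2$. By (3), $g_{s,t}(x_i^2)=f_{s,t}(x_i)$. It remains to show that $\lambda\ne0$.

If $\lambda=0$, every root of $g_{s,t}'$ is a root of $g_{s,t}$. Counting multiplicities shows that $g_{s,t}$ then has only one root. So all the $x_i^2$ are equal, which is impossible for $d-1\ge3$ distinct $x_i$.

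(b) Apply the unique $\ell$ that makes $g$ monic and $f(0)=0$. Write $f'=\lambda P$ with $P$ monic. The critical points of $g$ are the $x_i^2$, so $g'(x^2)=dPP^*$. The double zeros at the $x_i$ give $g(x^2)-f(x)=RP^2$ with $R\in K[x]$ monic quadratic. Differentiating and dividing by $P$ gives $\mathcal LP=\lambda$. So $P$ is given by (2).

(c) The set $N$ has at least three points, so it lies on the graph of only one polynomial of degree at most 2. By Lemma 6(b), an equivalence (1) satisfies $\ell_1(x)^2=\ell_2(x^2)$. Hence $\ell_1=x/\rho$ and $\ell_2=x/\rho^2$ with $\rho\in K^*$. The normalization in (b) forces $\ell=\rho^{2d}x$. For every $\rho$, this transformation replaces $P$ and $R$ by $\rho^{d-1}P(x/\rho)$ and $\rho^2R(x/\rho)$. This proves both directions. ∎

## 4. The generic member is Morse

**Proposition 8.** *For every $d\ge4$ there are $s,t\in\mathbb R$ such that $\int_0^xP$ is Morse.*

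*Proof.* Let $r=\lfloor d/2\rfloor\ge2$. For small $\varepsilon>0$, put $\alpha=\sqrt{1+\varepsilon}$ and $\beta=\sqrt{1-\varepsilon}$, and take
$$R=(x-\alpha)\big(x-(-1)^d\beta\big).$$
We write $P$ as the polynomial part of an algebraic function, as in the classical construction of Faber polynomials. We then let $\varepsilon\to0$.

**Step 1: a formula for $P$.** Let $\eta_\pm=\sqrt{(x\mp\alpha)(x\mp\beta)}$, with the branch asymptotic to $x$ at infinity. It is holomorphic and nonzero off the segment $\pm[\beta,\alpha]$. Put
$$\Delta=\eta_+\eta_-,\qquad \xi=(x^2-1)/\varepsilon,\qquad w=\xi+\Delta/\varepsilon .$$
Then $\Delta^2=R(x)R(-x)=\varepsilon^2(\xi^2-1)$ and $w^{-1}=\xi-\Delta/\varepsilon$. The function $w$ is even, and $w'/w=2x/\Delta$. Define
$$S=\frac{w^r}{\eta_+}\quad(d=2r),\qquad S=w^r\Big(\frac{x+\alpha}{\eta_-}+\frac{x-\beta}{\eta_+}\Big)\quad(d=2r+1).$$
Squaring gives $RS^2=w^d$ in the first case and $RS^2=2\varepsilon w^d$ in the second. Logarithmic differentiation gives
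$$2RS'+R'S=2d\,xRS/\Delta.$$
Since $RS^2$ is even, $(S^*/S)^2=R(x)/R(-x)=(R/\Delta)^2$. At infinity $S\sim cx^{d-1}$ with $c\neq0$, so both $S^*/S$ and $R/\Delta$ tend to 1. Thus $S^*=RS/\Delta$, and $\mathcal LS=0$.

Write $S=\Pi+O(1/x)$ at infinity, with $\Pi$ a polynomial. The operator $\mathcal L$ maps $O(1/x)$ to $O(1)$, so the polynomial $\mathcal L\Pi$ is constant. Therefore $\Pi=cP$.

**Step 2: approximation near $\pm1$.** The Chebyshev polynomials satisfy
$$T_j(\xi)=\frac{w^j+w^{-j}}2,\qquad U_{j-1}(\xi)=\frac{w^j-w^{-j}}{w-w^{-1}}.$$
The functions $H_\pm=(1\mp w^{-d})S$ factor as $H_\pm=h_\pm(x)Z_\pm(\xi)$, with the following factors.

| | $h_+$ | $Z_+$ | $h_-$ | $Z_-$ |
|---|---|---|---|---|
| $d=2r$ | $2\eta_-/\varepsilon$ | $U_{r-1}$ | $2/\eta_+$ | $T_r$ |
| $d=2r+1$ | $2(x+\alpha)/\eta_-$ | $U_r+U_{r-1}$ | $2(x-\beta)/\eta_+$ | $U_r-U_{r-1}$ |

The first row follows from $w-w^{-1}=2\Delta/\varepsilon$. For the second row, the ratio of the second summand of $S$ to the first is $(x^2-\beta^2)/\Delta=(w+1)/(w-1)$, and
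$$U_r\pm U_{r-1}=\frac{w^{r+1}\mp w^{-r}}{w\mp1}.$$

In particular, $H_\pm$ is holomorphic on the disc $|x\mp1|\le\frac12$. Let $\Gamma_\pm$ be the boundary of this disc. For $x$ inside either circle, deforming a large circle gives
$$\Pi(x)=\frac1{2\pi i}\int_{\Gamma_++\Gamma_-}\frac{S(\zeta)}{\zeta-x}\,d\zeta .$$
On these circles $|w|\asymp1/\varepsilon$, so $S-H_\pm=\pm w^{-d}S=O(\varepsilon^{d-r})=O(\varepsilon^2)$. Replacing $S$ by $H_\pm$ on $\Gamma_\pm$ and applying Cauchy's formula gives
$$\Pi(x)=h_\pm(x)Z_\pm(\xi)+O(\varepsilon^2)\qquad\text{uniformly for }|x\mp1|\le\tfrac14 .$$

Substitute $x=x_\pm(\xi)=\pm\sqrt{1+\varepsilon\xi}$. Since $|h_\pm(\pm1)|$ is bounded away from zero, we obtain, uniformly for $|\xi|\le2$,
$$\frac{\Pi(x_\pm(\xi))\,x_\pm'(\xi)}{h_\pm(\pm1)\,x_\pm'(0)}=Z_\pm(\xi)\,(1+\gamma_\pm\varepsilon\xi)+O(\varepsilon^2).\tag{9}$$
Here $\gamma_\pm=-\frac12\pm\frac12\lim_{\varepsilon\to0}(h_\pm'/h_\pm)(\pm1)$. For even $d$ this gives $\gamma_+=-\frac14$ and $\gamma_-=-\frac34$. For odd $d$ it gives $\gamma_\pm=-\frac12$. We use only that $\gamma_\pm\ne0$.

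**Step 3: separating the critical values.** The roots of $Z_\pm$ are simple and lie in $(-1,1)$. By Rouché's theorem, each root $\xi_0$ gives a zero $\xi_0+O(\varepsilon^2)$ of (9). Since $\deg Z_++\deg Z_-=d-1$, this accounts for all the roots of $P$. They are distinct, and they form two clusters tending to $\pm1$.

The monic polynomial $P$ therefore tends to $(x-1)^{\deg Z_+}(x+1)^{\deg Z_-}$, whose integral over $[-1,1]$ is nonzero. So critical values from different clusters differ when $\varepsilon$ is small.

Fix one cluster and write $Z=Z_\pm$. Choose primitives $I$ of $Z$ and $J$ of $\xi Z$. Integrating (9) shows that, up to a common invertible affine map, the critical values in this cluster are
$$I(\xi_0)+\gamma_\pm\varepsilon J(\xi_0)+O(\varepsilon^2),\qquad Z(\xi_0)=0.$$
It suffices to show that the pair $(I(\xi_0),J(\xi_0))$ determines the root $\xi_0$. Write $\xi_0=\cos\phi$ with $0<\phi<\pi$.

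* **$Z=U_r+U_{r-1}$.** Take $I=\frac{T_{r+1}}{r+1}+\frac{T_r}r$. At a root, $\sin(r+\frac12)\phi=0$. Hence $|I(\xi_0)|=(\frac1{r+1}+\frac1r)\cos\frac\phi2$, which determines $\xi_0$. The case $Z=U_r-U_{r-1}$ follows from $\xi\mapsto-\xi$.

* **$Z=U_{r-1}$.** Take $I=\frac{T_r}r$ and $J=\frac12\big(\frac{T_{r+1}}{r+1}+\frac{T_{r-1}}{r-1}\big)$. At a root, $\sin r\phi=0$. Hence $I=\pm\frac1r$ and $J/I=\frac{r^2}{r^2-1}\xi_0$.

* **$Z=T_r$ with $r\ge3$.** Take $I=\frac12\big(\frac{T_{r+1}}{r+1}-\frac{T_{r-1}}{r-1}\big)$ and $J=\frac14\big(\frac{T_{r+2}}{r+2}-\frac{T_{r-2}}{r-2}\big)$. At a root, $\cos r\phi=0$. Hence $I=\pm\frac{r\sin\phi}{r^2-1}\ne0$ and $J/I=\frac{r^2-1}{r^2-4}\xi_0$.

* **$Z=T_2$.** Here $I$ is strictly monotone between the two roots. ∎

**Proof of Theorem 1.** Put
$$D(s,t)=\prod_{i\ne j}\int_{x_j}^{x_i}P,$$
where the $x_i$ are the roots of $P$. This is a polynomial in $\mathbb Q[s,t]$. It is homogeneous of weight $d(d-1)(d-2)$ when $s,t$ have weights $1,2$, and it is nonzero by Proposition 8. So $D(1,t)$ is a nonzero polynomial of degree at most $d(d-1)(d-2)/2$. Away from its roots, Proposition 7(a) and (c) give the first assertions.

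Let $d=4$ and take any Morse equicritical pair over $K$. By Lemma 6(a), the three points of $N$ lie on the graph of a unique polynomial of degree exactly 2, and this polynomial is defined over $K$. Affine changes of the two variables turn it into $x^2$. By Proposition 7(b), the class contains some $(f_{s,t},g_{s,t})$. If $s=0$, then $f_{s,t}$ is even and so is not Morse. Hence we can rescale to $s=1$. ∎

## 5. Proof of Theorem 2, parts 1 and 2

Let $(f,g)$ be a Morse equicritical quintic pair over $K$. Four linear conditions on five unknowns have a nonzero solution. So there are polynomials $a,b$, not both zero, with
$$\deg a\le2,\qquad \deg b\le1,\qquad y_ib(x_i)=a(x_i)\quad(1\le i\le4).$$
We have $b\ne0$, since otherwise $a$ would have four roots. The function $\varphi=a/b$ is not a polynomial of degree at most 1, since otherwise three points of $N$ would be collinear. So $a$ and $b$ are coprime, and $y_i=\varphi(x_i)$ for all $i$.

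For any second solution $a_1,b_1$, the polynomial $ab_1-a_1b$ has degree at most 3 and four roots. So $\varphi$ is unique, and hence defined over $K$.

Affine changes over $K$ of the two variables bring $\varphi$ to one of the three forms (7). The forms are distinguished by their poles. By Lemma 6(b), which form occurs depends only on the class of $(f,g)$.

The form $x^2$ gives $\mathcal F_{e_1}$, by Proposition 7. For the other two forms, put $z=k/x$ and $\theta=x\,d/dx$. A tilde denotes the substitution $x\leftrightarrow z$.

### 5.1. The form $\varphi=x+z$

Let
$$Q=p_2x^2+p_1x+p+q_1z+z^2,\qquad p_2\ne0,$$
be the Laurent polynomial whose zeros are the $x_i$. Since $\varphi(x)-\varphi(x_i)=-(x-x_i)(z-x_i)/x_i$, the function $g'\circ\varphi$ is a constant multiple of $Q\tilde Q$.

Apply the unique $\ell\in\mathrm{Aff}(K)$ that makes $g'\circ\varphi=Q\tilde Q$ and $f(0)=0$. Write $f'=\lambda x^2Q$. The Laurent polynomial $g\circ\varphi-f$ has exponents in $[-5,5]$ and double zeros at the $x_i$. Therefore
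$$g\circ\varphi-f=RQ^2,\qquad R=Ax+B+Cz,\qquad A,B,C\in K.$$
Applying $\theta$ and dividing by $Q$ gives
$$2R\,\theta Q+Q\,\theta R=(x-z)\tilde Q-\lambda x^3.\tag{10}$$

Conversely, suppose that (10) holds with $kp_2\lambda\ne0$. Put $f=\lambda\int_0^xx^2Q\,dx$ and $G=f+RQ^2$. Then $\theta G=(x-z)Q\tilde Q$ changes sign under the tilde. So $G-\tilde G$ is constant, and being anti-invariant it is zero. Thus $G=g\circ\varphi$ for a quintic $g$ with $g'\circ\varphi=Q\tilde Q$. If $f$ is Morse, then $\varphi$ matches $f$ with $g$.

It remains to solve (10). The coefficients of $z^3$ and $x^3$ give
$$p_2=5C,\qquad\lambda=1-25AC.$$
The coefficients of $z^2,x^2,1,x,z$ then give, respectively,
$$p_1=3Cq_1+4B,\tag{11}$$
$$q_1=3Ap_1+20BC,\tag{12}$$
$$(1-C)p_1=(1-A)q_1,\tag{13}$$
$$(1-A)p=2Bp_1+k(1+15C^2),\tag{14}$$
$$(1-C)p=2Bq_1+k(3A+5C).\tag{15}$$

Multiply (14) by $1-C$ and (15) by $1-A$, and subtract. By (13) and $k\ne0$, the result is the equation of $E$. So $e=(A,C)\in E(K)$, and we can use the factorization (4).

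Equation (13) says $m(vp_1-uq_1)=0$. Given (11), equation (12) says $n(vp_1-uq_1)=0$. Since $(m,n)\ne(0,0)$, equations (11)–(13) are equivalent to
$$(p_1,q_1)=4s(u,v),\qquad B=(u-3Cv)s$$
for a unique $s\in K$. Equations (14) and (15) are then $u$ and $v$ times the relation (5). With $P=x^2Q$, the resulting pair is (6).

The condition $p_2\ne0$ means $C\ne0$. Substituting $A=1/(25C)$ in the equation of $E$ gives $(1-5C)^5=0$. So the condition $\lambda\ne0$ means $e\ne e_1$.

The only affine changes relating $x+k/x$ to another function of the same form are $\ell_1=\ell_2=x/\rho$. After renormalization they replace $k,Q,R$ by $\rho^2k$, $\rho^2Q(x/\rho)$, $\rho R(x/\rho)$. This fixes $(A,C)$ and sends $(s,k,p)$ to $(\rho s,\rho^2k,\rho^2p)$. By Lemma 6(b) and the uniqueness of $\varphi$, there are no other equivalences.

### 5.2. The form $\varphi=z$

Let $Q$ be the Laurent polynomial $x^{-2}\prod(x-x_i)$. As before, $g\circ\varphi-f=RQ^2$ with $R=Ax+B+C'/x$. Here $AC'\ne0$, because $f$ and $g$ both have degree 5.

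Rescale the variable of $g$ so that $k=C'/A$. This leaves $g\circ\varphi$ unchanged. Then apply the unique $\ell$ for which $f(0)=0$ and $R$ has the form $-(x+3s+z)$. Write $Q=x^2+p_1x+p+q_1z+q_2z^2$.

The function $\theta(g\circ\varphi-f)=-zg'(z)-xf'(x)$ is $Q$ times a linear combination of $x^3$ and $z^3$. So the five middle coefficients of $2R\theta Q+Q\theta R$ vanish:
$$p_1+4s=0,\quad p+6sp_1+3k=0,\quad p_1=q_1,\quad p+6sq_1+3kq_2=0,\quad q_1+4sq_2=0.$$
The unique solution is
$$Q=x^2+z^2-4s(x+z)+24s^2-3k,$$
and for it $2R\theta Q+Q\theta R=-5(x^3-z^3)$. Hence $f'=5x^2Q$ and $g'=-f'$. The value $g(0)$ is the constant term of $RQ^2$, which is $-1728s^5+720s^3k-65sk^2$. This is the family $\mathcal F_O$.

Conversely, the same identities show that $z$ matches $f$ with $g$ for every Morse member of $\mathcal F_O$. The only freedom left in the normalization is a rescaling of $x$, which sends $(s,k)$ to $(\rho s,\rho^2k)$. This proves parts 1 and 2. ∎

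## 6. Proof of Theorem 2, part 3

For $e_0$, take $(u,v)=(2,3)$. Then $p=2k+27s^2$ and
$$\int_0^xP=x\big(\tfrac13x^2+3sx+k\big)^2,$$
which is never Morse.

Being Morse is a Zariski open condition on the parameters, and it is invariant under scaling. So for each other family it suffices to exhibit one Morse member. Then all but finitely many parameters with $s=1$ give Morse members, and these lie in distinct classes by part 2. The family $\mathcal F_{e_1}$ is covered by Theorem 1.

**The family $\mathcal F_O$.** Take $s=5$ and $k=120$. Then
$$f=x^5-25x^4+400x^3-6000x^2+72000x,\qquad f'=5(x^2+120)(x^2-20x+120).\tag{16}$$
The critical values are $360000\pm76800\sqrt{-30}$ and $360000\pm28800\sqrt{-5}$, which are distinct.

**All but five of the remaining families.** Suppose $e\ne(1,1)$, so that $m\ne0$. Put $\nu=n/m$ and $j=\nu^2/(5C)$. Take $s=0$ and $k=1$, so that $P=5Cx^4+\nu x^2+1$.

At a root $x$ of $P$, we have $\int_0^xP=\frac2{15}x(\nu x^2+6)$. Let $X_1,X_2$ be the roots of $5CX^2+\nu X+1$, and put $\omega_i=X_i(\nu X_i+6)^2$. The critical values of $\int_0^xP$ are $\pm\frac2{15}\sqrt{\omega_i}$, and
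$$\omega_1\omega_2=\frac{(36-5j)^2}{5C},\qquad(\omega_1-\omega_2)^2=\frac{(j-4)^3(j-9)^2}{5C}.$$
So this member is Morse unless $j\in\{4,9,\frac{36}5\}$.

To find these exceptions, eliminate $A$ from $\nu(1-A)=1+15C^2$ and $\nu(1-C)=3A+5C$, and substitute $C=\nu^2/(5j)$. This gives
$$(9-j)\nu^4-5j\nu^3+5j^2(\nu^2-3\nu+3)=0.$$
For $j=4,\ 9,\ \frac{36}5$ the left side is, respectively,
$$5(\nu-2)^2(\nu^2+12),\qquad-45(\nu-3)^3,\qquad\tfrac95(\nu-2)(\nu-6)^3.$$
The corresponding points are $e_1$, the two points $(1+\frac{8\nu}{15},-\frac35)$ with $\nu^2=-12$, and the points $(\frac7{15},\frac15)$, $e_0$ and $(-\frac53,1)$. Together with $(1,1)$, this leaves five families.

**The last five families.** A quintic $f$ over a number field is Morse if $f'$ is the product of a linear factor and an irreducible cubic. Indeed, some Galois element permutes the roots of the cubic cyclically. Any coincidence of critical values would force these three roots to have the same value $c$. Then $f-c$ would have three double roots, which is impossible.

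This criterion applies in each case below. In the first three cases, $(u,v)$ is as in the table of Corollary 3.

* For $e=(1,1)$, take $s=k=1$ and $p=6$. Then $P=(x+1)(5x^3+3x^2+3x+1)$. The cubic equals $4x^3+(x+1)^3$, so it has no rational root.

* For $e=(-\frac53,1)$, take $s=-2$ and $k=-3$. Then $P=(x-1)(5x^3-3x^2-9x-9)$. Three times the cubic equals $16x^3-(x+3)^3$, so it has no rational root.

* For $e=(\frac7{15},\frac15)$, take $s=k=1$. Then
$$P=x^4+8x^3+9x^2+12x+1\equiv(x+2)(x^3-x^2+4x+4)\pmod 7.$$

* For $e=(1+\frac{8\nu}{15},-\frac35)$ with $\nu^2=-12$, take $(u,v)=(4,\nu)$, $s=1$ and $k=-2$. Then
$$P=-3x^4+16x^3+(18\nu-108)x^2-8\nu x+4\equiv4(x+3)(x^3+x^2+x+5)$$
modulo the prime $(7,\nu-3)$.

In the last two cases the cubic has no root in $\mathbb F_7$. By Hensel's lemma, $P$ is a linear factor times an irreducible cubic over $\mathbb Q_7$. The argument for the criterion works unchanged over $\mathbb Q_7$. ∎

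**Remark.** Kowalski and Soundararajan [KS, §1.3, remark (2) after the definition of Sidon–Morse polynomials] ask whether a rational Morse polynomial whose critical values form a symmetric Sidon set must be linearly equivalent to an odd polynomial. The quintic (16) shows that it need not be. Its critical values form such a set, because $\sqrt{-30}$ and $\sqrt{-5}$ are linearly independent over $\mathbb Q$. Its critical points $\pm\sqrt{-120}$ and $10\pm\sqrt{-20}$ have no centre of symmetry.

## 7. Proofs of the corollaries

**Proof of Corollary 3.** We determine $E(\mathbb Q)$ by the standard descent via 2-isogeny [ST, Chapter III].

For the curve $Y^2=X(X^2+aX+b)$, let $\Sigma(a,b)\subset\mathbb Q^*/\mathbb Q^{*2}$ be the image of the descent homomorphism $(X,Y)\mapsto X$. If a squarefree integer $\delta$ lies in $\Sigma(a,b)$, then $\delta\mid b$ and
$$w^2=\delta x^4+ax^2y^2+(b/\delta)y^4$$
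has an integer solution with $\gcd(x,y)=1$. The rank satisfies
$$2^{\mathrm{rank}+2}=|\Sigma(a,b)|\cdot|\Sigma(-2a,a^2-4b)|.$$

For $(a,b)=(-95,2560)$, real points have $X\ge0$, so $\Sigma\subset\langle2,5\rangle$. The value $\delta=5$ is impossible. Reduction modulo 5 forces $5\mid y,w$, and reduction modulo 25 then forces $5\mid x$. So $|\Sigma|\le2$.

For $(a,b)=(190,-1215)$, we have $\Sigma\subset\langle-1,3,5\rangle$. The values $\delta=\pm3$ are impossible by the same argument with $x$ and $y$ exchanged. For $\delta=-1$ the equation is
$$w^2+(x^2-95y^2)^2=10240y^4.$$
Modulo 16 this forces $4\mid x^2-95y^2$, so $x$ and $y$ are both even. Thus $\Sigma$ meets $\langle-1,3\rangle$ trivially, and $|\Sigma|\le2$.

So $E(\mathbb Q)$ has rank 0. It injects into $E(\mathbb F_7)$, which has 10 elements. Hence $E(\mathbb Q)$ consists of $O$ and the points
$$(X,Y)=(0,0),\ (16,\pm144),\ (40,\pm120),\ (64,\pm192),\ (160,\pm1440).$$
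In the coordinates $(A,C)$, these nine affine points are $e_0$, $e_1$ and the seven points of the table. Now apply Theorem 2. ∎

**Proof of Corollary 4.** For fixed $e$, consider the quintics $\ell\circ f\circ\ell_1$ with $(f,g)\in\mathcal F_e$. Scaling the two parameters can be absorbed into $\ell$ and $\ell_1$. So these quintics lie in a subvariety of $\mathbb A^6$ of dimension at most $2+4-1=5$. If $E(K)$ is finite, Theorem 2 shows that the set in question is not dense.

Let $E^\circ$ be $E$ with $O$, $e_1$ and the points with $C\in\{0,1\}$ removed. On $E^\circ$ we may take $(u,v)=(1-A,1-C)$ and $m=1$. This gives a morphism over $\mathbb Q$,
$$E^\circ\times\mathbb A^1\times\mathbb G_m\times\mathrm{Aff}^2\to\mathbb A^6,\qquad(e,s,k,\ell,\ell_1)\mapsto\ell\circ f\circ\ell_1.$$
Over $\bar K$, every Morse quintic belongs to an equicritical pair, by the classical count $5^{5-3}=25>1$. The finitely many omitted families contribute dimension at most 5, so Theorem 2 over $\bar K$ shows that the morphism is dominant. If $E(K)$ is infinite, the $K$-points of the source are dense. Their Morse images are then dense in $\mathbb A^6$. ∎

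**Proof of Corollary 5.** We follow the observation of Kowalski and Soundararajan recalled in [N1, §5.3]. Multiply a rational Morse pair from Theorem 1 by a common denominator. Let $q$ be a prime dividing neither the leading coefficients nor the discriminants of $f'$ and $g'$.

Write $x=x_0+qx_1$ and sum over $x_1$ modulo $q$. Only the $x_0$ with $q\mid f'(x_0)$ contribute. By Hensel's lemma, the sum for $f$ equals
$$q\sum_ce^{2\pi i af(c)/q^2},$$
where $c$ runs over the critical points of $f$ in $\mathbb Q_q$. These all lie in $\mathbb Z_q$, and $f(c)$ is read modulo $q^2$.

Since $f$ is Morse, a critical point lies in $\mathbb Q_q$ if and only if its critical value does. So the sum depends only on $V(f)$. The same holds for $g$, and $V(f)=V(g)$. ∎
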